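# Sharp width criteria for quasicircles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonsante, Danciger, Maloni and Schlenker proved that a Jordan curve whose hyperbolic convex hull has boundary width less than $\operatorname{arsinh}1$ is a quasicircle, and asked for the optimal constant. We show that it is $\operatorname{arsinh}\sqrt2$, and that the conclusion still holds at this value. Below this value the quasicircle constant has an absolute bound. For the full width the optimal constant is $\operatorname{arcosh}3=2\operatorname{arsinh}1$, and there the conclusion fails at the critical value.

## 1. Introduction

Let $C\subset\widehat{\mathbb C}=\partial\mathbb H^3$ be a Jordan curve with complementary components $\Omega_\pm$. Its convex hull $\mathrm{CH}(C)$ is bounded by two surfaces $\partial^\pm$, facing $\Omega_\pm$. Put
$$
w_\pm(C)=\sup_{x\in\partial^\pm}d(x,\partial^\mp),\qquad w_\partial=\max(w_+,w_-),
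$$
$$
w(C)=\sup_{x\in \mathrm{CH}(C)}\big(d(x,\partial^+)+d(x,\partial^-)\big).
$$
The *width* $w$ and the *boundary width* $w_\partial\le w$ were introduced by Bonsante, Danciger, Maloni and Schlenker [3].

We measure quasicircles by
$$
M(C)=\sup\frac{|z_1-z_2|\,|z_3-z_4|}{|z_1-z_3|\,|z_2-z_4|},
$$
where $z_1,\dots,z_4$ are distinct points in cyclic order on $C$. By Ahlfors' theorem [1], $C$ is a $K$-quasicircle for some $K$ if and only if $M(C)<\infty$. Moreover $M(C)$ and the least such $K$ are each bounded in terms of the other.

### Previous results

It is proved in [3] that finite width does not force $C$ to be a quasicircle, but that
$$
w_\partial(C)<\operatorname{arcosh}\sqrt2=\operatorname{arsinh}1\approx0.881
$$
does, with a quasicircle constant depending on $w_\partial(C)$. The authors ask whether this threshold is optimal. Using a sequence of quasicircles degenerating to a cross, they place the optimal value between $\operatorname{arsinh}1$ and $\operatorname{arsinh}\sqrt2\approx1.146$.

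The width has since been used for the asymptotic Plateau problem by Huang, Lowe and Seppi [6], and Bridgeman and Tee [4] bound bending in terms of $w_\pm$. To my knowledge $\operatorname{arsinh}1$ has remained the best sufficient threshold for both $w_\partial$ and $w$.

### New results

We find both optimal thresholds and decide both endpoint cases.

**Theorem A.**

(a) *If $w_\partial(C)\le\operatorname{arsinh}\sqrt2$, then $C$ is a quasicircle. More precisely, there is an absolute constant $M_0$ such that either $M(C)\le M_0$, or $w_\partial(C)=\operatorname{arsinh}\sqrt2$ and $C$ is a $C^{1,1}$ curve.*

(b) *$M$ is unbounded on the curves with $w_\partial=\operatorname{arsinh}\sqrt2$. For every $\eta>0$ there is a Jordan curve with $w_\partial\le\operatorname{arsinh}\sqrt2+\eta$ that is not a quasicircle.*

**Theorem B.**

(a) *If $w=w(C)<\operatorname{arcosh}3\approx1.763$, then $C$ is a quasicircle, and*
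$$
\log M(C)\le 2w\,\frac{1+\cosh w}{3-\cosh w}.
$$

(b) *There is a Jordan curve of width exactly $\operatorname{arcosh}3$ that is not a quasicircle.*

Theorem A is the case $\sinh r=1$ of a result that treats the two sides separately. For $r>0$ consider the condition
$$
\sinh w_-\le\cosh r,\qquad \sinh w_+\le\coth r. \tag{$H_r$}
$$
For finite $w_\pm$, it holds for some $r$ exactly when
$$
\frac1{\sinh^2w_+}+\frac1{\sinh^2w_-}\ge1 .
$$

**Theorem C.** *Let $r>0$.*

(a) *There is a constant $M_0(r)$ with the following property. If $C$ satisfies $(H_r)$, then either $M(C)\le M_0(r)$, or both inequalities in $(H_r)$ are equalities and $C$ is $C^{1,1}$. In both cases $C$ is a quasicircle.*

(b) *$M$ is unbounded on the curves satisfying $(H_r)$. If both bounds in $(H_r)$ are increased by any positive amount, they are satisfied by a Jordan curve that is not a quasicircle.*

The proof in [3] needs any two supporting half-spaces of $\partial^+$ nearest to a point of $\partial^-$ to intersect. We allow them to be disjoint. The bound on $w_-$ shows that the gap between them is at most $2r$. The bound on $w_+$ shows that any gap shorter than $2r$ can be bridged within a bounded distance (Section 4). A gap of exactly $2r$ that cannot be bridged forces the curve to be $C^{1,1}$ (Section 5).

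## 2. Discs and half-spaces

We use the hyperboloid model in $\mathbb R^{3,1}$, with points of $\widehat{\mathbb C}$ represented by future null vectors. A unit spacelike vector $v$ determines an open half-space $H_v$ and an open round disc $D_v$, both given by $\langle\cdot,v\rangle>0$. The signed distance to $H_v$ is
$$
d_v(x)=\operatorname{arsinh}(-\langle x,v\rangle).
$$
If $d_v(x)=t$, then
$$
v=\sinh t\;x+\cosh t\;\mathbf e_v(x),\qquad \mathbf e_v(x)=-\nabla d_v(x).
$$
Seen from $x$, the disc $D_v$ is the spherical cap with centre $\mathbf e_v(x)$ and radius $\alpha(t)=\arccos(\tanh t)$. Increasing $t$ with $x$ and $\mathbf e_v(x)$ fixed makes $D_v$ and $H_v$ smaller. We call this *shrinking* $v$ away from $x$.

If $D_u\cap D_v=\emptyset$, then $\langle u,v\rangle\le-1$. If in addition equality holds and $u\ne -v$, the discs are tangent at the point $u+v$.

We will need the following notation for any pair $\Omega_\pm$ of disjoint nonempty open subsets of the sphere:
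$$
V_\pm=\{v:D_v\subset\Omega_\pm\},\qquad N_\pm=\bigcup_{v\in V_\pm}H_v,\qquad \rho_\pm=\min_{v\in V_\pm}d_v .
$$
Let $V_\pm(x)$ be the set of minimizers at $x$. The sets $V_\pm$ are closed, and $d_v\ge-d_u$ for $v\in V_+$ and $u\in V_-$. Hence minimizers exist, and the pairs $(x,v)$ with $v\in V_\pm(x)$ and $x$ in a compact set form a compact set. In particular $V_\pm(x)$ is upper semicontinuous in $x$. The usual formula for the minimum of a compact smooth family gives
$$
\rho_\pm(\exp_xY)=\rho_\pm(x)-\max_{v\in V_\pm(x)}\langle Y,\mathbf e_v(x)\rangle+o(|Y|). \tag{1}
$$

The open sets $N_\pm$ are disjoint, and $\mathbb H^3\setminus N_\pm$ is the convex hull of $\widehat{\mathbb C}\setminus\Omega_\pm$. By considering supporting planes, one sees that $\rho_\pm$ is the signed distance to $\partial N_\pm$, negative in $N_\pm$. Define
$$
w_\pm=\sup\{\rho_\mp(x):\rho_\pm(x)=0\},
$$
so that $(H_r)$ makes sense for the pair. Since $\rho_\mp$ is 1-Lipschitz,
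$$
\rho_\mp\le w_\pm+|\rho_\pm|\quad\text{on }\mathbb H^3. \tag{2}
$$

For a Jordan curve, $\mathrm{CH}(C)=\{\rho_+\ge0,\ \rho_-\ge0\}$ and $\partial^\pm=\{\rho_\pm=0\}$, so the two definitions of $w_\pm$ agree. The definition of $w$ and (2) then give
$$
\rho_++\rho_-\le w\quad\text{on }\mathbb H^3. \tag{3}
$$

## 3. A criterion for quasicircles, and Theorem B(a)

**Lemma 1.** *Let $C$ be a Jordan curve and $L>0$. Suppose that for every plane $\Pi$, and every component $I$ of $\partial\Pi\cap\Omega_-$ with distinct endpoints $\zeta,\zeta'$, some path $\mathbb R\to N_+$ tends to $\zeta$ and $\zeta'$ and stays within distance $L$ of $\Pi$. Then $M(C)\le e^{2L}$.*

*Proof.* Suppose not. After a Möbius transformation there are points $z_1,\dots,z_4$ in cyclic order on $C$ with
$$
z_1=0,\qquad |z_2|>e^L,\qquad |z_3|<e^{-L},\qquad z_4=\infty .
$$
Let $\Pi$ be the plane over the unit circle. This circle meets $C$ in at least two points, so the components of $\partial\Pi\cap\Omega_-$ are crosscuts of $\Omega_-$.

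An arc in $\Omega_-$ from $z_1$ to $z_2$, transverse to $\partial\Pi$, crosses $\partial\Pi$ an odd number of times. It therefore crosses some component $I$ an odd number of times. The endpoints $\zeta,\zeta'$ of $I$ then separate $z_1$ from $z_2$ on $C$.

In the upper half-space model, consider the map
$$
(z,t)\longmapsto \sqrt{|z|^2+t^2}\;\frac z{|z|}.
$$
It pushes points to infinity along the geodesic rays leaving the axis $0\infty$ orthogonally. The axis lies in $\mathrm{CH}(C)$, and a ray that enters $H_v$ from outside ends in $D_v$. So the map sends $N_+$ into $\Omega_+$.

The image of the given path therefore contains a crosscut $I'$ of $\Omega_+$ from $\zeta$ to $\zeta'$, lying in the annulus $e^{-L}\le|z|\le e^L$. The Jordan curve $J=\overline{I\cup I'}$ lies in this annulus and meets $C$ only at $\zeta,\zeta'$.

Each side of $J$ meets both $\Omega_+$ and $\Omega_-$, and hence meets $C$. Thus the two arcs of $C\setminus\{\zeta,\zeta'\}$ lie on different sides of $J$. Now $z_1,z_3$ are on the same side of $J$, and so are $z_2,z_4$. So one arc contains $z_1,z_3$ and the other contains $z_2,z_4$. This contradicts the cyclic order. ∎

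*Proof of Theorem B(a).* Put
$$
\beta=-\cos\big(2\alpha(w/2)\big)=1-2\tanh^2\frac w2=\frac{3-\cosh w}{1+\cosh w}>0 .
$$
The closed set $Z=\{0\le\rho_+\le w\}$ contains $\mathrm{CH}(C)$. Given $x\in Z$, choose $u\in V_-$ with $d_u(x)=\max(\rho_-(x),0)$, shrinking a minimizer if necessary. Then $\rho_+(x)+d_u(x)\le w$.

For $v\in V_+(x)$ the caps $D_u,D_v$ are disjoint. Since $\alpha$ is decreasing and convex on $[0,\infty)$, the angle between their centres is at least
$$
\alpha(\rho_+(x))+\alpha(d_u(x))\ge2\alpha(w/2).
$$
Hence $\langle-\mathbf e_u(x),\mathbf e_v(x)\rangle\ge\beta$ for every $v\in V_+(x)$.

Fix $\beta'\in(0,\beta)$. Upper semicontinuity and a partition of unity give a smooth vector field $X$ on $\mathbb H^3$ with $|X|\le1$ and
$$
\langle X(x),\mathbf e_v(x)\rangle>\beta'\qquad(x\in Z,\ v\in V_+(x)).
$$
By (1), both one-sided derivatives of $\rho_+$ along a flow line of $X$ are less than $-\beta'$ at points of $Z$. So for $L>w/\beta'$, the time-$L$ flow sends $Z$ into $N_+$. It moves points by at most $L$.

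Applying this flow to the geodesic $\zeta\zeta'\subset\Pi\cap\mathrm{CH}(C)$ gives the path required in Lemma 1. Letting $L\to w/\beta$ gives $\log M(C)\le2w/\beta$. ∎

## 4. Bridging short gaps

In this section $\Omega_\pm$ is any pair of disjoint nonempty open sets. Fix $r>0$ and write
$$
s=\sinh r,\qquad c=\cosh r,\qquad k=\operatorname{arsinh}c,\qquad h(a)=\operatorname{arsinh}(\coth a).
$$
Then $k>r$, and $(H_r)$ says that $w_-\le k$ and $w_+\le h(r)$.

Two vectors $v,v'$ form a *neck* with centre $m\in\mathbb H^3$ and half-length $a>0$ if
$$
v,v'=\sinh a\;m\pm\cosh a\;\mathbf e
$$
for a unit vector $\mathbf e\perp m$. Its *feet* $x,x'=\cosh a\;m\pm\sinh a\;\mathbf e$ are the endpoints of the common perpendicular of $H_v$ and $H_{v'}$.

**Lemma 2.** *Let $v,v'\in V_+$ form a neck of half-length $a$, let $x$ be one of its feet, and let $u\in V_-$. Then $d_u(x)\ge h(a)$, with equality if and only if $\langle u,v\rangle=\langle u,v'\rangle=-1$.*

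*Proof.* For the foot on $\partial H_v$,
$$
x=\frac{v+v'}{2\sinh a\cosh a}+\tanh a\;v .
$$
The coefficients of $v,v'$ are positive and sum to $\coth a$. Now use $\langle u,v\rangle,\langle u,v'\rangle\le-1$. ∎

The next lemma refines the three-plane lemma of [3].

**Lemma 3.** *Let $u\in V_-$ and $v,v'\in V_+$. Suppose that $d_u(y)=0$ and $d_v(y)=d_{v'}(y)\in[0,k]$. Then $-\langle v,v'\rangle\le\cosh2r$. If equality holds, then*
$$
\langle u,v\rangle=\langle u,v'\rangle=-1,\qquad v+v'+2u=2c\,y. \tag{4}
$$

*Proof.* Let $f=\sinh d_v(y)\le c$. Write $v=fy-bu+z$ and $v'=fy-b'u+z'$, with $z,z'\perp y,u$. Then $b,b'\ge1$, so $|z|^2=1+f^2-b^2\le f^2$, and likewise for $z'$. Hence
$$
-\langle v,v'\rangle=f^2-bb'-\langle z,z'\rangle\le2f^2-1\le\cosh 2r .
$$
Equality forces $f=c$, $b=b'=1$ and $z'=-z$. ∎

We say that $v,v'\in V_+$ are *joined in* an open ball $B$ if the convex sets $H_v\cap B$ and $H_{v'}\cap B$ are nonempty and lie in the same component of $N_+\cap B$. This relation is transitive, and it persists when $B$ is enlarged.

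**Lemma 4.** *There is a constant $L=L(r)>k$ with the following property. Assume $w_+\le h(r)$. Let $m\in\mathbb H^3$ and $v,v'\in V_+$ satisfy one of these conditions:*

(i) *$d_v(m)=d_{v'}(m)\in[0,k]$ and $-\langle v,v'\rangle<\cosh2r$;*

(ii) *$d_v(m)<r$ and $d_{v'}(m)<r$.*

*Then $v,v'$ are joined in $B(m,L)$.*

*Proof.* Suppose $d_v(m)=d_{v'}(m)=t$, and let $2\varphi$ be the angle between $\mathbf e_v(m)$ and $\mathbf e_{v'}(m)$. Then
$$
-\langle v,v'\rangle=2q^2-1,\qquad q=\cosh t\,\sin\varphi .
$$
So the last condition in (i) says that $q<\cosh r$, which is automatic if $0\le t<r$. Thus (ii) reduces to (i) by shrinking.

Call $(m,t,v,v')$ as in (i) a *state*. In this proof, "bounded" means bounded in terms of $r$. Since $h(0+)=\infty$ and $h'<0$, we can fix $a_*\in(0,r)$ and $\kappa>0$ such that
$$
h(a_*)-h(r)>a_*,\qquad \kappa r<a_*,\qquad h(a)-h(r)>\kappa(r-a)\ \text{ for }a_*\le a<r .
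$$

We first record what happens when $q=\cosh a$ with $0<a<r$. Then $a\le t$, and $v,v'$ form a neck of half-length $a$. Its centre $m'=(v+v')/(2\sinh a)$ satisfies
$$
\cosh d(m,m')=\frac{\sinh t}{\sinh a}. \tag{5}
$$
At each foot we have $\rho_+\le0$ and, by Lemma 2, $\rho_-\ge h(a)$. By (2), *the open balls of radius $h(a)-h(r)$ about the feet lie in $N_+$.*

Now take any state. There are three cases.

*Case 1: $q\le1/2$.* Here $\cosh t\cos\varphi\ge(\sinh^2t+3/4)^{1/2}$. The point at distance $\tau$ from $m$ along the bisector of the two directions lies in $H_v\cap H_{v'}$ once
$$
\tanh\tau>\frac{\sinh t}{(\sinh^2t+3/4)^{1/2}}.
$$
So $v,v'$ are joined in a ball of bounded radius about $m$.

*Case 2: $1/2<q\le\cosh a_*$.* Shrink both vectors by the same amount until $q=\cosh a_*$. This multiplies $\cosh t$ by at most $2\cosh a_*$, so $d(m,m')$ is bounded by (5). The two balls about the feet cover the common perpendicular. Again $v,v'$ are joined in a ball of bounded radius about $m$.

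*Case 3: $q=\cosh a$ with $a_*<a<r$.* Put $t'=a-\kappa(r-a)\in(0,a)$. The two points of the common perpendicular at distance $t'$ from $m'$ lie in the balls about the feet. So they lie in half-spaces $H_{v_1}$ and $H_{v_1'}$ with $v_1,v_1'\in V_+$. Shrink $v_1,v_1'$ until their signed distance from $m'$ is $t'$. This gives a new state $(m',t',v_1,v_1')$. In $B(m',r)$, the vector $v$ is joined to $v_1$, and $v'$ is joined to $v_1'$.

Repeat Case 3 as long as it applies. This gives states with base points $m_j$, distances $t_j$ and half-lengths $a_j$. For $j\ge1$ we have $0<t_j<r$ and
$$
r-t_{j+1}=(1+\kappa)(r-a_j)\ge(1+\kappa)(r-t_j). \tag{6}
$$
So the process reaches Case 1 or Case 2 after finitely many steps.

By (5), $d(m_0,m_1)$ is bounded. For $j\ge1$, (5) gives
$$
\tfrac12d(m_j,m_{j+1})^2\le\frac{\sinh t_j-\sinh a_j}{\sinh a_j}\le\frac{c}{\sinh a_*}\,(r-t_{j+1}).
$$
The numbers $r-t_j$ are less than $r$ and grow at least geometrically, by (6). Hence $\sum_j d(m_j,m_{j+1})$ is bounded, however many steps occur. All the joins therefore take place in a ball of bounded radius about $m_0$. ∎

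## 5. Proof of Theorem C(a)

Let $C$ satisfy $(H_r)$. Define $r^*>0$ by $\sinh r^*=1/s$. Then $\cosh r^*=\coth r$ and $\coth r^*=\cosh r$. So exchanging the two sides of $C$ turns $(H_r)$ into $(H_{r^*})$. Put $L'=L(r)+r+2r^*$.

A *necklace* consists of $v,v'\in V_+$ and $u,u'\in V_-$ of the form
$$
v,v'=\sinh r\;m\pm\cosh r\;\mathbf e,\qquad u,u'=\sinh r^*\,m\pm\cosh r^*\,\mathbf n,
$$
where $\mathbf e,\mathbf n$ are orthonormal tangent vectors at $m\in\mathbb H^3$. Each of $D_v,D_{v'}$ is then tangent to each of $D_u,D_{u'}$. The four points of tangency lie on $C$.

Theorem C(a), with $M_0(r)=e^{2L'}$, follows from the next three propositions.

**Proposition 5.** *Suppose that for every $y\in\partial^-$, any two elements of $V_+(y)$ are joined in $B(y,L')$. Then $M(C)\le e^{2L'}$.*

*Proof.* Let $\Pi,I,\zeta,\zeta'$ be as in Lemma 1. Use a Klein model of $\Pi$ in which $\zeta\zeta'$ is the horizontal diameter and $I$ is the upper semicircle. The upper boundary of the convex set $\mathrm{CH}(C)\cap\Pi$ is the graph of a concave function. The vertical segments from this graph to $I$ avoid the hull and end in $\Omega_-$, so they lie in $N_-$. Thus the graph is a path $\gamma:\mathbb R\to\partial^-\cap\Pi$ from $\zeta$ to $\zeta'$.

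Let $O_t$ be the component of $N_+\cap B(\gamma(t),L')$ determined by the elements of $V_+(\gamma(t))$. By upper semicontinuity, $O_{t'}$ meets $O_t$ for all $t'$ close to $t$. By compactness of bounded intervals, there is an increasing sequence $(t_j)_{j\in\mathbb Z}$, unbounded in both directions, with $O_{t_j}\cap O_{t_{j+1}}\neq\emptyset$. Concatenating paths in these sets gives the path required in Lemma 1. ∎

**Proposition 6.** *If $y\in\partial^-$ and $v,v'\in V_+(y)$ are not joined in $B(y,L')$, then $C$ has a necklace.*

*Proof.* By Lemmas 3 and 4, $-\langle v,v'\rangle=\cosh2r$. So $v,v'=sm\pm c\,\mathbf e$ form a neck of half-length $r$. Let $x,x'$ be its feet. For unit vectors $\mathbf n\perp m,\mathbf e$, put
$$
u_{\mathbf n}=\frac{m+c\,\mathbf n}{s},\qquad y_{\mathbf n}=\frac{c\,m+\mathbf n}{s},\qquad S=\{\mathbf n:u_{\mathbf n}\in V_-\}.
$$
The $u_{\mathbf n}$ are exactly the unit vectors whose products with $v$ and $v'$ both equal $-1$. They satisfy $v+v'+2u_{\mathbf n}=2c\,y_{\mathbf n}$. By (4), $y=y_{\mathbf n}$ for some $\mathbf n\in S$, and so $d(y,m)=r^*$.

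The set $S$ is a nonempty closed subset of a circle. We must show that it contains an antipodal pair. Below, Lemma 4 is only applied at points within $r+r^*$ of $m$, so the resulting joins take place in $B(y,L')$.

*Step 1: $v$ is the only $v_1\in V_+$ with $d_{v_1}(x)\le0$.* Any other such $v_1$ has $d_{v_1}(m)<r$. At a point obtained by moving $m$ slightly towards $x'$, both $d_{v_1}$ and $d_{v'}$ are less than $r$. So Lemma 4(ii) joins $v_1$ to $v'$. Applied at $x$, it also joins $v_1$ to $v$. This is a contradiction.

In particular $\rho_+(x)=0$ and $V_+(x)=\{v\}$. The same holds for $v'$ and $x'$.

*Step 2: $0$ lies in the convex hull of $S$.* By $(H_r)$ and Lemma 2,
$$
\rho_-(x)=h(r),\qquad V_-(x)=\{u_{\mathbf n}:\mathbf n\in S\}.
$$
If the claim fails, some unit vector $Y\perp m,\mathbf e$ has $\langle Y,\mathbf n\rangle<0$ for all $\mathbf n\in S$. By (1), at $x$ and in the direction $Y$, the derivative of $\rho_-$ is positive and that of $\rho_+$ is zero. This contradicts (2).

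Assume from now on that $S$ has no antipodal pair. Then $0$ is an interior point of the planar convex hull of $S$.

*Step 3: $(v,v')$ is a strict local minimum of $-\langle\cdot,\cdot\rangle$ on $V_+\times V_+$.* Let $v+\delta\in V_+$ with $\delta$ small in a fixed Euclidean norm. Write $\delta=\lambda x+z+\mu v$ with $z\perp m,\mathbf e$. Since $v+\delta$ is a unit vector, $\mu=O(\|\delta\|^2)$. For $\mathbf n\in S$,
$$
0\ge\langle\delta,u_{\mathbf n}\rangle=\frac cs\big(\langle z,\mathbf n\rangle-\lambda\big)-\mu .
$$
Since $0$ is interior to the hull of $S$, this gives $\lambda\ge c_1|z|-O(\|\delta\|^2)$ for some $c_1>0$. Hence $\lambda\ge c_2\|\delta\|$ for small $\delta$, with $c_2>0$. Likewise $\lambda'\ge c_2\|\delta'\|$ for $v'+\delta'\in V_+$. Finally,
$$
-\langle v+\delta,v'+\delta'\rangle=\cosh2r+(\lambda+\lambda')\sinh2r+O(\|\delta\|^2+\|\delta'\|^2),
$$
which proves the claim.

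*Step 4: $S$ is open.* Fix $\mathbf n\in S$. The point $y_{\mathbf n}$ lies on the geodesic joining the points $v+u_{\mathbf n}$ and $v'+u_{\mathbf n}$ of $C$, and $d_{u_{\mathbf n}}(y_{\mathbf n})=0$. So $y_{\mathbf n}\in\partial^-$. Also $d_v(y_{\mathbf n})=d_{v'}(y_{\mathbf n})=k$, so (4) gives $V_-(y_{\mathbf n})=\{u_{\mathbf n}\}$.

We claim that $V_+(y_{\mathbf n})=\{v,v'\}$. Let $v_1\in V_+$ satisfy $d_{v_1}(y_{\mathbf n})\le k$, and shrink it to a vector $\tilde v_1$ at signed distance exactly $k$. If $\tilde v_1\notin\{v,v'\}$, then (4) fails for both pairs $(\tilde v_1,v)$ and $(\tilde v_1,v')$. Lemmas 3 and 4 then join $\tilde v_1$ to both $v$ and $v'$, a contradiction. So $H_{v_1}$ contains $H_v$ or $H_{v'}$, and Step 1 gives $v_1\in\{v,v'\}$.

Choose disjoint compact neighbourhoods $W,W'$ of $v,v'$ in $V_+$, small enough for Step 3. Let $g,g'$ be the minima of $d_{v_1}$ over $v_1\in W$ and $v_1\in W'$ respectively. Near $y_{\mathbf n}$ we have $\rho_+=\min(g,g')$.

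Let $\theta$ be the angular coordinate around the geodesic through $x,x'$. The continuous map
$$
\Phi=(g-g',\ \rho_-,\ \theta)
$$
is differentiable at $y_{\mathbf n}$, because each of the three minima has a unique minimizer there. The gradients of its components are a nonzero multiple of $\mathbf e$, the vector $-u_{\mathbf n}$, and a nonzero vector orthogonal to $m,\mathbf e,\mathbf n$. So its derivative at $y_{\mathbf n}$ is invertible. By Brouwer degree, the image of any neighbourhood of $y_{\mathbf n}$ contains a neighbourhood of $\Phi(y_{\mathbf n})$.

Thus for every $\mathbf n_1$ near $\mathbf n$ there is a point $y'\in\partial^-$, with angular direction $\mathbf n_1$, such that $V_+(y')$ meets both $W$ and $W'$. By Lemma 3 and Step 3, these two minimizers are $v$ and $v'$. By (4), $y'=y_{\mathbf n_2}$ for some $\mathbf n_2\in S$. Comparing angular coordinates gives $\mathbf n_1=\mathbf n_2\in S$.

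So $S$ is the whole circle. The discs $D_{u_{\mathbf n}}\subset\Omega_-$ then cover the round circle formed by the points $m+\mathbf n$. This circle separates $D_v$ from $D_{v'}$, which contradicts the connectedness of $\Omega_+$. ∎

**Proposition 7.** *If $C$ satisfies $(H_r)$ and has a necklace, then both inequalities in $(H_r)$ are equalities and $C$ is $C^{1,1}$.*

*Proof.* The foot $cm+s\mathbf e$ of the neck $v,v'$ lies on the geodesic joining the points $v+u$ and $v+u'$ of $C$. So it lies on $\partial^+$, and Lemma 2 gives $w_+\ge h(r)$. Symmetrically, $w_-\ge h(r^*)=k$.

To prove regularity, we cut $C$ along the necklace and double each half. Let $\nu$ be a unit vector orthogonal to $m,\mathbf e,\mathbf n$. Let $\Gamma$ be the circle $\langle\cdot,\nu\rangle=0$, and let $\sigma$ be the reflection in $\Gamma$.

*Step 1: an inequality.* Let $v_1$ be a unit spacelike vector with $\langle v_1,u\rangle,\langle v_1,u'\rangle\le-1$. Let $X$ be future timelike or null. We claim that
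$$
\langle X,\nu\rangle\langle v_1,\nu\rangle\le0\quad\Longrightarrow\quad\langle X,v_1\rangle\le\max\big(\langle X,v\rangle,\langle X,v'\rangle\big). \tag{7}
$$

We may assume $\langle X,\mathbf e\rangle\ge0$. Write $v_1=am+b_1\mathbf e+b_2\mathbf n+b_3\nu$, and put
$$
\tilde v=am+b\,\mathbf e+b_2\mathbf n,\qquad b=\sqrt{b_1^2+b_3^2}.
$$
Then $\langle X,v_1\rangle\le\langle X,\tilde v\rangle$. The hypotheses on $v_1$ say that $b^2=1+a^2-b_2^2$ and $a-s\ge c|b_2|$. Therefore
$$
(bc)^2-(1+as)^2=(a-s)^2-c^2b_2^2\ge0,
$$
and so $\langle\tilde v,v\rangle=bc-as\ge1$. It follows that $\tilde v-v$ has nonpositive square and nonnegative $m$-coefficient. Hence $\langle X,\tilde v-v\rangle\le0$, which proves (7). The same statement holds with the two pairs of the necklace exchanged.

*Step 2: doubling.* The four discs of the necklace cover $\Gamma$ except for the four points of tangency. Along $\Gamma$ they alternate between $\Omega_+$ and $\Omega_-$. So $C$ meets $\Gamma$ in exactly these four points and crosses it at each.

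Let $\Delta$ be either open disc bounded by $\Gamma$, and choose the sign of $\nu$ so that $\Delta=D_\nu$. Then $C\cap\overline\Delta$ consists of two disjoint arcs, each joining two adjacent points of tangency. After exchanging the two sides of $C$ if necessary, one arc joins the ends of $\Gamma\cap D_v$ and the other joins the ends of $\Gamma\cap D_{v'}$. Put
$$
\widehat\Omega_\pm=(\Omega_\pm\cap\overline\Delta)\cup\sigma(\Omega_\pm\cap\overline\Delta).
$$
Then $\widehat\Omega_+$ is the union of two Jordan domains $U,U'$ with disjoint closures, and $\widehat\Omega_-$ is the annulus between them. Hats will refer to this pair. The necklace is $\sigma$-invariant, so $v,v'\in\widehat V_+$ and $u,u'\in\widehat V_-$.

Call $v_1$ *forward* if $\langle v_1,\nu\rangle\ge0$. If $v_1\in V_+\cup\widehat V_+$ is forward, then (7) gives $D_{v_1}\setminus\Delta\subset D_v\cup D_{v'}$. So $V_+$ and $\widehat V_+$ have the same forward elements.

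If $\langle x,\nu\rangle\ge0$, then (7) also shows that $\rho_+(x)$ and $\hat\rho_+(x)$ are attained by forward elements. So they are equal. The same argument applies to $\rho_-$. Since $\hat\rho_\pm$ are $\sigma$-invariant, the doubled pair satisfies $(H_r)$.

*Step 3: tangent discs for the doubled pair.* Write $\hat\rho_+=\min(\rho_U,\rho_{U'})$, where $\rho_U$ and $\rho_{U'}$ are defined using discs in $U$ and in $U'$ respectively. Let
$$
E=\{y:\hat\rho_-(y)=0,\ \rho_U(y)=\rho_{U'}(y)\}.
$$
On $E$, both $\rho_U$ and $\rho_{U'}$ are at most $k$. Since $\overline U\cap\overline{U'}=\emptyset$, the set $E$ is compact.

For $y\in E$, choose minimizers $v_y,v_y',u_y$ for $\rho_U,\rho_{U'},\hat\rho_-$. A disc in $U$ is never joined to a disc in $U'$. So Lemmas 3 and 4 show that (4) holds for every such choice. In (4), any two of the three vectors determine the third. Hence the minimizers are unique, and therefore continuous in $y\in E$. We obtain a continuous map $\xi:E\to\partial U$, where $\xi(y)$ is the point of tangency of $D_{v_y}$ and $D_{u_y}$.

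We claim that $\xi$ is onto. Normalize so that $0\in U$ and $\infty\in U'$. Let $R$ be the nearest point retraction from $\widehat\Omega_-$ to the boundary $\{\hat\rho_-=0\}$ of the convex hull of its complement. We use three standard properties of $R$ [5]:

- $R$ is continuous;
- $R(z)\to\zeta$ as $z\to\zeta\in\partial\widehat\Omega_-$;
- $z$ lies in the disc of some element of $\widehat V_-(R(z))$.

As $z\to\partial U$, we have $\rho_{U'}(R(z))\to\infty$ while $\hat\rho_+(R(z))\le k$. So $(\rho_U-\rho_{U'})\circ R$ is negative near $\partial U$. Similarly it is positive near $\partial U'$. Its zero set $F=R^{-1}(E)$ is therefore compact and separates $0$ from $\infty$. By Borsuk's separation theorem [7, Ch. VI], the inclusion of such a compact set into $\mathbb C\setminus\{0\}$ is not null-homotopic.

For $z\in F$, both $z$ and $\xi(R(z))$ lie in the closure of $D_{u_{R(z)}}$, which is a Euclidean disc avoiding $0$. So straight segments give a homotopy in $\mathbb C\setminus\{0\}$ from the inclusion of $F$ to $\xi\circ R$. A map into a proper subarc of $\partial U$ would be null-homotopic. Hence $\xi$ is onto. The same argument applies to $\partial U'$.

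*Step 4: conclusion.* By Step 3 and the compactness of $E$, each $\zeta\in C\cap\overline\Delta$ lies on the boundary of a disc in $\widehat\Omega_+$ and of a disc in $\widehat\Omega_-$, with spherical radii bounded below independently of $\zeta$. If such a disc is forward, it lies in the corresponding $\Omega_\pm$. If it is not, (7) shows that $\zeta$ lies on the boundary of a necklace disc of the same sign, and we use that disc instead.

Apply this to both choices of $\Delta$. We find that $C$ has tangent discs of a fixed positive radius on both sides at every point. A bounded domain with this uniform interior and exterior ball condition has $C^{1,1}$ boundary [2]. So $C$ is a $C^{1,1}$ curve, and in particular a quasicircle. ∎

## 6. Sharpness

### 6.1. Degenerating quasicircles

**Proposition 8.** *Let $T>0$. For each of the following conditions there is a Jordan curve $G$ that satisfies it, has finite width, contains a circular arc, and has $M(G)\ge\frac12\cosh T$:*

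(a) *$(H_r)$, for any given $r>0$;*

(b) *$w(G)<\operatorname{arcosh}3$.*

The curves in (a) are rounded crosses, modelled on those of [3]. The curves in (b) are deformations of them.

*Proof.* Take $(s,\varepsilon)=(\sinh r,0)$ in case (a), and $(s,\varepsilon)=(1,\frac12)$ in case (b). Split
$$
\mathbb R^{3,1}=\mathbb R^{1,1}\oplus\mathbb R\mathbf e\oplus\mathbb R\mathbf n .
$$
On $\mathbb R^{1,1}$ use coordinates with $-\langle p,q\rangle=\frac12(p_1q_2+p_2q_1)$, in which the future cone is the positive quadrant.

*The curve.* For $-T\le t\le0$ put
$$
p(t)=s\,(e^t,\ e^{-t}+\varepsilon e^t),\qquad q(t)=s^{-1}(e^t,\ e^{-t}-\varepsilon e^t).
$$
For $t<-T$, keep $q=q(-T)$ and put $p(t)=p(-T)+(t+T)p'(-T)$. For $t>0$, keep $p=p(0)$ and put $q(t)=q(0)+tq'(0)$.

Let $P=p_1p_2$ and $Q=q_1q_2$. On $[-T,0]$,
$$
P=s^2(1+\varepsilon e^{2t}),\qquad Q=s^{-2}(1-\varepsilon e^{2t}).
$$
For $\tau\ge0$,
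$$
P(-T-\tau)=s^2\big(1-\tau^2+\varepsilon e^{-2T}(1-\tau)^2\big),\qquad Q(\tau)=s^{-2}\big(1-\tau^2-\varepsilon(1+\tau)^2\big).
$$
Both of these decrease strictly to $-\infty$ as $\tau$ increases. Let $t_-<-T$ and $t_+>0$ be defined by $P(t_-)=Q(t_+)=-1$. On $[t_-,t_+]$ put
$$
A=\sqrt{1+P},\qquad B=\sqrt{1+Q},\qquad z=p+q .
$$

For $a,b\in[-T,0]$ we have $-\langle p(a),q(b)\rangle=\cosh(b-a)$. Differentiating gives
$$
-\big\langle p(a)-\tau p'(a),\ q(b)+\tau'q'(b)\big\rangle=(1+\tau\tau')\cosh(b-a)+(\tau+\tau')\sinh(b-a).
$$
Consequently
$$
\langle p(t),q(t')\rangle\le-1\qquad\text{for all }t,t'\in[t_-,t_+], \tag{8}
$$
with equality when $t=t'$, and strict inequality when $(t,t')=(t_-,t_+)$. It follows that $p(t)+q(t')$ is always timelike. By continuity it is future directed. Also $-\langle z,z\rangle=A^2+B^2$.

The coordinate $z_1$ increases strictly and $z_2$ decreases strictly. So the planes $\Pi_t$ spanned by $z(t),\mathbf e,\mathbf n$ meet the axis $\mathbb H^3\cap\mathbb R^{1,1}$ orthogonally at distinct points, and sweep out a slab. Its thickness $\ell$ is at least $T$, since $z=(s+s^{-1})(e^t,e^{-t})$ on $[-T,0]$.

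Let $G$ be the union of the four arcs
$$
t\longmapsto z(t)\pm A(t)\mathbf e\pm B(t)\mathbf n .
$$
They meet only in pairs at $t_-$, where $A=0$, and in different pairs at $t_+$, where $B=0$. So $G$ is a Jordan curve. In a suitable coordinate the four junctions are $i,e^\ell,-i,-e^\ell$, in cyclic order. Hence $M(G)\ge\frac12\cosh\ell\ge\frac12\cosh T$.

*Its complementary discs.* Consider the two connected families of unit vectors
$$
v=p(t)\pm A(t)\mathbf e,\qquad u=q(t')\pm B(t')\mathbf n .
$$
By (8), $v+u$ is always future timelike or null, so $D_v\cap D_u=\emptyset$. Every point of $G$ lies on the boundary of a disc from each family. Therefore none of these discs meets $G$. For $t\ge0$ the vectors $v$ are constant, so $G$ contains a circular arc.

Fix $t\in(t_-,t_+)$, and use Klein coordinates $z+X\mathbf e+Y\mathbf n$ on $\Pi_t$, with $X^2+Y^2<A^2+B^2$. The products of this vector with the four vectors $v,u$ of parameter $t$ are
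$$
A(\pm X-A),\qquad B(\pm Y-B).
$$
So the four discs cover $\partial\Pi_t\setminus G$. Both components of $\widehat{\mathbb C}\setminus G$ meet some such circle $\partial\Pi_t$, so the two families lie in different components. We label these so that $v\in V_+$ and $u\in V_-$.

*Its widths.* The hull of $G$ lies in the slab, and its intersection with $\Pi_t$ lies in the ideal rectangle $|X|\le A$, $|Y|\le B$. By symmetry it suffices to consider the quarter $X,Y\ge0$. There $\rho_+\le d_v$ and $\rho_-\le d_u$, with $v=p+A\mathbf e$ and $u=q+B\mathbf n$.

On this quarter $d_v$ and $d_u$ are convex, and they tend to $0$ along rays to the ideal vertex. So each of $d_v$, $d_u$ and $d_v+d_u$ is bounded by its maximum over the three finite vertices. At those vertices $(\sinh d_v,\sinh d_u)$ equals
$$
(A,0),\qquad(0,B),\qquad\frac{(A^2,B^2)}{\sqrt{A^2+B^2}}. \tag{9}
$$
In particular $\sinh\rho_+\le\max A$ and $\sinh\rho_-\le\max B$ on the whole hull, so the width is finite. In case (a) we have $A\le\cosh r$ and $B\le\coth r$, so $(H_r)$ holds.

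In case (b), $A^2,B^2\le5/2<8=\sinh^2(\operatorname{arcosh}3)$. This handles the first two vertices. At the third, with $a=A^2$ and $b=B^2$,
$$
\cosh(d_v+d_u)=\frac{ab+\sqrt{(a+b+a^2)(a+b+b^2)}}{a+b}.
$$
Since $ab<3(a+b)$, squaring shows that this is less than $3$ exactly when $a^2+b^2+6ab<8(a+b)$. This is equivalent to
$$
P^2+Q^2+6PQ<8. \tag{10}
$$
On $[-T,0]$ the left side of (10) equals $8-e^{4t}$. Moving outwards along either end interval, one of $P,Q$ stays fixed and is at least $\frac12$, while the other decreases to $-1$. This decreases the left side. So (10) holds on the whole compact interval $[t_-,t_+]$, and $w(G)<\operatorname{arcosh}3$. ∎

### 6.2. Gluing

As in [3], we obtain a single non-quasicircle by inserting infinitely many curves into a line. We must show that each insertion costs arbitrarily little width.

Suppose two Jordan curves have the same $\Omega_+$ and $\Omega_-$ outside a closed disc $K$ that meets both curves. If $K$ has visual diameter $\theta$ from $x$, then the functions $\rho_\pm$ and $\rho'_\pm$ of the two curves satisfy
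$$
|\alpha(\rho_\pm(x))-\alpha(\rho'_\pm(x))|\le\theta. \tag{11}
$$
Indeed, $\alpha(\rho_\pm(x))$ is the largest visual radius of a cap in $\Omega_\pm$. Such a cap misses a point of $K$. So it misses all of $K$ once its radius is reduced by $\theta$.

**Lemma 9.** *Let $C'$ and $C''$ be Jordan curves of finite width. Suppose that $C'$ coincides with the real line in $|z|\le1$, and $C''$ coincides with it in $|z|\ge1$, in both cases with $\Omega_+$ above. Form $C_\lambda$ from $C'$ by replacing $[-\lambda,\lambda]$ with $\lambda C''\cap\{|z|\le\lambda\}$. Then for each $\omega\in\{w,w_+,w_-\}$,*
$$
\limsup_{\lambda\to0}\omega(C_\lambda)\le\max\big(\omega(C'),\omega(C'')\big).
$$

*Proof.* Work in the upper half-space, and let $x\in\mathrm{CH}(C_\lambda)$.

- If the Euclidean norm of $x$ is at least $\sqrt\lambda$, compare $C_\lambda$ with $C'$, using $K=\{|z|\le\lambda\}$.
- Otherwise compare $C_\lambda$ with $\lambda C''$, using $K=\{|z|\ge1\}$.

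In both cases (11) holds with $\theta=O(\sqrt\lambda)$, uniformly in $x$. So the comparison curve has $\rho_\pm(x)\ge-o(1)$. By (3), these two numbers lie in a fixed compact interval. Then (11) shows that they differ by $o(1)$ from the corresponding numbers for $C_\lambda$, uniformly in $x$. Now apply (2) and (3) to the comparison curve. ∎

*Proof of Theorems B(b) and C(b).* Proposition 8(a) shows that $M$ is unbounded under $(H_r)$.

Let $G_j$ be the curve of Proposition 8 with $T=j$, taken from case (b) for Theorem B and from case (a) for Theorem C. Send an interior point of a circular arc of $G_j$, other than a junction, to $\infty$. After a similarity, $G_j$ has the form of $C''$ in Lemma 9, with its four junctions in the unit disc.

Start with the extended real line. For $j=1,2,\dots$, insert a small copy of $G_j$ inside the disc $|z-j|<1/3$. By Lemma 9 the scales can be chosen successively so that every intermediate curve satisfies:

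- for Theorem B, $w<\operatorname{arcosh}3$;
- for Theorem C, $w<\infty$, $w_-<k+\eta$ and $w_+<h(r)+\eta$, where $\eta>0$ is given.

The result of all the insertions is a Jordan curve $C$ through $\infty$. It contains a copy of the four junctions of each $G_j$, in the same cyclic order. So $M(C)=\infty$, and $C$ is not a quasicircle.

By (11), the functions $\rho_\pm$ of the intermediate curves converge pointwise to those of $C$. Pass to the limit in (2) and (3). In the case of Theorem C this gives $w_-(C)\le k+\eta$ and $w_+(C)\le h(r)+\eta$, as required. In the case of Theorem B it gives $w(C)\le\operatorname{arcosh}3$, and Theorem B(a) forces equality. ∎

Finally, when $\sinh r=1$, condition $(H_r)$ says exactly that $w_\partial\le\operatorname{arsinh}\sqrt2$. So Theorem C gives Theorem A.

## References

1. L. V. Ahlfors, *Quasiconformal reflections*, Acta Math. 109 (1963), 291–301.
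2. H. Aikawa, T. Kilpeläinen, N. Shanmugalingam and X. Zhong, *Boundary Harnack principle for $p$-harmonic functions in smooth Euclidean domains*, Potential Anal. 26 (2007), 281–301.
3. F. Bonsante, J. Danciger, S. Maloni and J.-M. Schlenker, *Quasicircles and width of Jordan curves in $\mathbb{CP}^1$*, Bull. Lond. Math. Soc. 53 (2021), 507–523; arXiv:1908.09175.
4. M. Bridgeman and M. H. Tee, *Schwarzian bounds on bending in hyperbolic 3-manifolds*, arXiv:2509.12493.
5. D. B. A. Epstein and A. Marden, *Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces*, in Analytical and Geometric Aspects of Hyperbolic Space, Cambridge Univ. Press, 1987, 113–253.
6. Z. Huang, B. Lowe and A. Seppi, *Uniqueness and non-uniqueness for the asymptotic Plateau problem in hyperbolic space*, arXiv:2309.00599.
7. W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton Univ. Press, 1941.
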